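\documentclass[11pt]{article}
\title{Hitting times for outer automorphism groups of random right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Expect{\mathbb{E}}
\newcommand\OAG{\Out(A_\Gamma)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\prob}{Prob}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\vcd}{vcd}

\begin{document}
\maketitle

\begin{abstract}
We follow the outer automorphism group $\mathrm{Out}(A_\Gamma)$ of a right-angled Artin group as edges are added in random order to a graph $\Gamma$ on $n$ vertices.
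Asymptotically almost surely, the group is finite at exactly those steps at which every valence lies between $2$ and $n-3$, and it is then $(\Z/2)^n$.
We also describe the rest of the process.
Between $\mathrm{Out}(F_n)$ and $\mathrm{GL}(n,\Z)$ the group passes through seven phases, each beginning at an explicit hitting time.
In the Erd\H os--R\'enyi model $G(n,p)$, we find the probability that $\mathrm{Out}(A_\Gamma)$ is infinite up to a factor $1+o(1)$, uniformly for $p\in[0,1]$.
These results sharpen theorems of Charney--Farber and of Day.
\end{abstract}

\section{Introduction}
A finite simplicial graph $\Gamma$ with vertex set $V$ determines a \emph{right-angled Artin group}
\[A_\Gamma=\langle V\mid ab=ba\text{ whenever $a$ and $b$ are adjacent}\rangle.\]
If we start with $n$ isolated vertices and add the edges one at a time, then $\OAG$ begins as $\Out(F_n)$ and ends as $\GL(n,\Z)$.
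Along the way it can become finite, and no monotonicity governs its behavior.

Charney--Farber~\cite{CF} showed that $\OAG$ is typically finite for suitable random graphs, and Day~\cite{Day} located the two thresholds for finiteness.
In this paper we identify the exact edge at which the group becomes finite and the exact edge at which it becomes infinite again.
We also determine what kind of group it is at every other step, and how likely it is to be infinite at every edge probability.

\subsection{Background}
Write $\sim$ for adjacency.
The \emph{link} $\lk(a)$ is the set of neighbors of $a$, and the \emph{star} is $\st(a)=\lk(a)\cup\{a\}$.
For $a\neq b$, we say that $a$ \emph{dominates} $b$, written $a>b$, if $\lk(b)\subset\st(a)$.
Vertices that are equal or dominate each other are \emph{equivalent}.
A vertex $a$ is a \emph{star-cut-vertex} if $\Gamma\setminus\st(a)$ is disconnected, and $\Gamma$ is \emph{star $2$--connected} if there is no such vertex.
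We call a star-cut-vertex $a$ \emph{essential} if at least two components of $\Gamma\setminus\st(a)$ have more than one vertex.

A vertex is \emph{isolated}, a \emph{leaf}, or \emph{central} if its valence is $0$, $1$, or $n-1$ respectively.
Two adjacent leaves form an \emph{isolated edge}, and two leaves with a common neighbor form a \emph{cherry}.
Every vertex of valence at most $1$ is dominated.

Laurence~\cite{Laurence}, proving a conjecture of Servatius~\cite{Servatius}, showed that $\Aut(A_\Gamma)$ is generated by:
\begin{itemize}
\item inversions of vertices and symmetries of $\Gamma$;
\item \emph{transvections} $b\mapsto ba^{\pm1}$ and $b\mapsto a^{\pm1}b$, for $a>b$;
\item \emph{partial conjugations}, which conjugate one component of $\Gamma\setminus\st(a)$ by $a$.
\end{itemize}
The first kind generate a finite group $W_\Gamma=(\Z/2)^V\rtimes\Aut(\Gamma)$.
It acts faithfully on the abelianization, so it embeds in $\OAG$.
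Let $T_\Gamma\leq\OAG$ be the subgroup generated by transvections; it is normalized by $W_\Gamma$.
The following observation comes from the last corollary in the introduction of~\cite{Day}.

\begin{lemma}\label{le:gen}
If $\Gamma$ has a dominated vertex, then $\OAG$ is infinite.
If $\Gamma$ has no essential star-cut-vertex, then $\OAG=T_\Gamma W_\Gamma$.
\end{lemma}
\begin{proof}
A transvection has infinite order on the abelianization.
If $\{b\}$ is a component of $\Gamma\setminus\st(a)$, then $a>b$, and conjugating $b$ by $a$ is a product of two transvections.
The product of all partial conjugations by $a$ is inner, so if only one other component remains, its partial conjugation also lies in $T_\Gamma$.
\end{proof}

In the model $G(n,p)$, each of the $N=\binom n2$ possible edges is present independently with probability $p$.
In the \emph{random graph process} $\Gamma(0),\dots,\Gamma(N)$, the edges are ordered uniformly at random and $\Gamma(m)$ consists of the first $m$.
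A statement holds \emph{asymptotically almost surely} (\emph{a.a.s.}) if its probability tends to $1$ as $n\to\infty$.
See~\cite{Bollobas} for both models.

Charney and Farber proved a.a.s.\ finiteness for constant $p\in(1-1/\sqrt2,1)$.
The sharpest earlier result on finiteness that we know is the following.

\begin{theorem}[Day~\cite{Day}]\label{th:day}
Let $\Gamma\in G(n,p)$ and $c_n=n\min(p,1-p)-\log n-\log\log n$.
Then $\OAG$ is a.a.s.\ finite if $c_n\to+\infty$, and a.a.s.\ infinite if $c_n\to-\infty$.
\end{theorem}

More recently, Baik--Kim~\cite{BK} showed that $\OAG$ is a.a.s.\ not acylindrically hyperbolic when $np-\log n-2\log\log n$ and $n(1-p)$ both tend to infinity.
For a fixed graph, there are criteria for $\OAG$ to be virtually nilpotent~\cite{DaySolv}, to have property~(T)~\cite{Sale}, and to be large~\cite{GS}.
Here a group is \emph{large} if some finite-index subgroup maps onto $F_2$.

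\subsection{Statement of results}
We use the following hitting times.
Each is the least $m$ for which $\Gamma(m)$ has the stated property.
\begin{center}
\begin{tabular}{ll}
$\kappa$ & no vertex is isolated\\
$\sigma$ & every vertex has valence at least $2$\\
$\rho$ & some vertex has valence at least $n-2$\\
$\zeta_j$ & at least $j$ vertices are central\\
$\chi$ & the complement graph has a cherry
\end{tabular}
\end{center}
Put $G_m=\Out(A_{\Gamma(m)})$.

\begin{theorem}\label{th:phases}
A.a.s.\ we have $0<\sigma<\rho<\zeta_1<\zeta_2<\zeta_3<\chi<N$, and the following statements hold for all $m$ simultaneously.
\begin{itemize}
\item If $0<m<\sigma$, then $G_m$ is large.
\item If $\sigma\leq m<\rho$, then $G_m\cong(\Z/2)^n$.
\item If $\rho\leq m<\zeta_1$, then $G_m$ is infinite and virtually abelian.
\item If $\zeta_1\leq m<\zeta_2$, then $G_m$ is virtually $2$-step nilpotent, but not virtually abelian.
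\item If $\zeta_2\leq m<\zeta_3$, then $G_m$ is large.
\item If $\zeta_3\leq m<\chi$, then $G_m$ contains $\SL(3,\Z)$ and virtually maps onto $\Z$, but is not large.
\item If $\chi\leq m<N$, then $G_m$ is large.
\end{itemize}
In particular, a.a.s.\ $G_m$ is finite exactly when all valences of $\Gamma(m)$ lie in $[2,n-3]$.
\end{theorem}

It follows that a.a.s., for $0<m<N$, the group $G_m$ has property~(T) only when it is finite.
On both sides of the finite phase we can identify the group.
For a leaf $v$ of a graph, let $d(v)$ be the valence of its neighbor in that graph.

\begin{theorem}\label{th:structure}
A.a.s.\ the following hold for all $m$ simultaneously, where $\Gamma=\Gamma(m)$.
\begin{itemize}
\item If $\kappa\leq m<\sigma$, then
\begin{equation}\label{eq:sparse}
\OAG\cong\Bigl(\prod_{v\text{ a leaf of }\Gamma}\Z\times F_{d(v)-1}\times F_{d(v)-1}\Bigr)\rtimes W_\Gamma.
\end{equation}
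\item If $\rho\leq m<\chi$, then
\begin{equation}\label{eq:dense}
\OAG\cong\Z^{z(n-z)}\rtimes\bigl((\Z^R\rtimes W_{\Gamma'})\times\GL(z,\Z)\bigr).
\end{equation}
Here $z$ is the number of central vertices, $\Gamma'$ is obtained by deleting them, and $R\geq1$ is the sum of $d(v)$ over the leaves of the complement $\overline\Gamma$.
\end{itemize}
\end{theorem}

Both theorems are proved in \S\,\ref{se:phases}.
Our third theorem, proved in \S\,\ref{se:probability}, concerns $G(n,p)$ and has no hypothesis on the edge probability.
For $0\leq p\leq1/2$, set $q=1-p$ and $x=np^2$, and define
\[
\varphi=e^{-x}\Bigl(p+\frac x2(1-e^{-x})+\sum_{d\geq3}\frac{x^d}{d!}\Bigr),
\qquad
\lambda=nq^{n-1}+n^2(1-pq)^{n-2}\varphi.
\]

\begin{theorem}\label{th:probability}
Uniformly for $0\leq p\leq1/2$, and for both $\Gamma\in G(n,p)$ and $\Gamma\in G(n,1-p)$,
\[\prob(\OAG\text{ is infinite})=(1+o(1))(1-e^{-\lambda}).\]
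\end{theorem}

The error here is relative, so the theorem remains informative when the probability is exponentially small.
It reveals two further transitions inside the finite range:
\[
\lambda=(1+o(1))\cdot
\begin{cases}
n^2pe^{-np}& n^{-1}\ll p\ll n^{-2/3},\\
\frac12(np)^4e^{-np}& n^{-2/3}\ll p\ll n^{-1/2},\\
n^2(1-pq)^{n-2}& n^{-1/2}\ll p\leq 1/2.
\end{cases}
\]
We can also describe the two windows that Theorem~\ref{th:day} leaves open.
They have the same probability of finiteness but very different groups.
Write $\vcd$ for virtual cohomological dimension.

\begin{corollary}
Suppose $np-\log n-\log\log n\to c\in\mathbb R$, and let $P$ be a Poisson variable with mean $e^{-c}$.
In both $G(n,p)$ and $G(n,1-p)$, the probability that $\OAG$ is finite tends to $\exp(-e^{-c})$.
In $G(n,p)$, $\vcd\OAG$ converges in distribution to $3P$.
In $G(n,1-p)$, $(\vcd\OAG)/\log n$ converges in distribution to $P$.
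\end{corollary}
\begin{proof}
We have $\lambda\to e^{-c}$, which gives the first claim.
A.a.s.\ $G(n,p)$ has no isolated vertex, and its number of leaves converges in distribution to $P$ by Equation~\eqref{eq:moments} below.
Each factor in the product in~\eqref{eq:sparse} has dimension $3$, which gives the second claim.
Given that $v$ is a leaf, $d(v)-1$ has law $\Bin(n-2,p)$.
So by Markov's inequality, a.a.s.\ every leaf has $d(v)=(1+o(1))\log n$.
The third claim now follows from~\eqref{eq:dense} with $z=0$.
\end{proof}

\begin{remark}
For $0<m<\kappa$ and $\chi\leq m<N$ we prove largeness, but we do not give the isomorphism type.
\end{remark}

\subsection{Conventions}
Give the pairs $e\subset V$ independent labels $U_e$, uniform in $[0,1]$, and let $\Gamma_t$ have the edges with $U_e\leq t$.
Then $\Gamma_t$ has law $G(n,t)$, and as $t$ grows it runs through the random graph process.
We write $\prob_t$ for probability in $G(n,t)$.
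Let $H_t$ be built in the same way from the labels $1-U_e$.
Every $\Gamma(m)$ equals $\Gamma_t$ or $\overline{H_t}$ for some $t\leq1/2$, and whatever we prove about the process $\Gamma_t$ also holds for $H_t$.

With $\omega=\log\log\log n$, we fix five times, which are in increasing order for large $n$:
\begin{gather*}
t_0=\frac{0.4\log n}{n},\qquad
t_1=\frac{\log n+2\log\log n-\omega}{2n},\qquad
t_2=\frac{0.75\log n}{n},\\
t_3=\frac{\log n+\log\log n-\omega}{n},\qquad
t_4=\frac{10\log n}{n}.
\end{gather*}
From now on $p\leq 1/2$, $q=1-p$, $x=np^2$ and $r=1-pq=q+p^2$.
We often use
\begin{equation}\label{eq:r}
e^{-1.2npq}\leq r^n\leq e^{-np/2},\qquad q+p^3\leq re^{-p^2/2}.
\end{equation}
Implied constants do not depend on $n$ or $p$, and $n$ is assumed large.
Between functions, $f\sim g$ means $f/g\to1$.

\section{Domination pairs}
\subsection{Duality and passage to the process}
\begin{lemma}[Day~\cite{Day}]\label{le:dual}
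We have $a>b$ in $\Gamma$ if and only if $b>a$ in $\overline\Gamma$.
In particular, $\Gamma$ and $\overline\Gamma$ have the same equivalence classes.
\end{lemma}
\begin{proof}
Both conditions say that no third vertex is adjacent in $\Gamma$ to $b$ but not to $a$.
\end{proof}

Since our properties are not monotone, estimates at single times do not by themselves control the process.
We bridge the gap by counting pivotal edges, in the manner of Russo's formula.

\begin{lemma}\label{le:time}
Consider a finite family of events $A$, each determined by the status of at most $D_A$ specified pairs of vertices, where $D_A\geq n$.
Define the \emph{weight} of the family to be $w(t)=n^{-1}\sum_AD_A\prob_t(A)$.
For $s<s'\leq1/2$, the probability that some $A$ holds for some $\Gamma_t$ with $t\in[s,s']$ is at most
\[w(s')+2n\int_s^{s'}w(t)\,dt.\]
\end{lemma}
\begin{proof}
Suppose $A$ holds at some time in $[s,s']$ but fails at $s'$.
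Then one of its pairs $e$ has $U_e\in(s,s']$, and $A$ holds just before $e$ is added.
Given $U_e=t$, the graph just before time $t$ is $G(n,t)$ conditioned on the absence of $e$.
So it satisfies $A$ with probability at most $\prob_t(A)/(1-t)\leq2\prob_t(A)$.
Integrate over $t$, and sum over $e$ and $A$.
\end{proof}

\subsection{Existence results}
Call a vertex \emph{small} if its valence in $\Gamma_{t_0}$ is at most $2$.

\begin{proposition}\label{pr:low}
A.a.s.\ all of the following hold.
\begin{enumerate}
\item All valences of $\Gamma_{t_4}$ lie in $[2,n/3]$.
No connected subgraph of $\Gamma_{t_4}$ with at most four vertices contains three small vertices, or contains both a small vertex and a triangle.
\item For $t\leq t_0$, the graph $\Gamma_t$ is edgeless or has an isolated edge.
For $t\in[t_1,1/2]$ it has no isolated edge.
\item For $t\in[t_0,t_3]$, the graph $\Gamma_t$ has a leaf.
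There are at least three isolated vertices in $\Gamma_{t_2}$ and none in $\Gamma_{t_3}$.
\item There is a time $t_*\in(t_1,t_2]$ such that, for $t\in[t_0,1/2]$, the graph $\Gamma_t$ has a cherry if and only if $t<t_*$.
\end{enumerate}
\end{proposition}
\begin{proof}
The valence bounds in (1) follow from a union bound.
Fix a set of $j\leq4$ vertices.
Each of them has at most two $\Gamma_{t_0}$-neighbors outside the set with probability $n^{-0.4+o(1)}$, independently of each other and of the labels inside the set.
So the two kinds of subgraph in (1) have expected counts at most
\[n^jt_4^{j-1}n^{-1.2+o(1)}=o(1)\quad\text{and}\quad n^jt_4^jn^{-0.4+o(1)}=o(1).\]

Next, consider these four counts and their asymptotic expectations.
\begin{center}
\begin{tabular}{lll}
$Z_1$ & isolated edges of $\Gamma_{t_0}$ with label at most $n^{-1.1}$ & $n^{0.1}/2$\\
$Z_2$ & cherries of $\Gamma_{t_1}$ with both labels at most $t_0$ & $0.08e^\omega$\\
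$Z_3$ & leaves of $\Gamma_{t_3}$ whose edge has label at most $t_0$ & $0.4e^\omega$\\
$Z_4$ & isolated vertices of $\Gamma_{t_2}$ & $n^{1/4}$
\end{tabular}
\end{center}
In each case, two compatible configurations with no common edge prescribe only $O(1)$ common non-edges.
Their joint probability is therefore $1+o(1)$ times the product of their probabilities.
Distinct configurations can share an edge only for $Z_2$ (three leaves with one neighbor) and $Z_3$ (an isolated edge).
Such pairs have expected counts $O(n^4t_0^3e^{-3nt_1})$ and $O(n^2t_0e^{-2nt_3})$, both $o(1)$.
By Chebyshev's inequality, all four counts tend to infinity in probability.
Together with $n(1-t_3)^{n-1}\to0$, the counts $Z_3$ and $Z_4$ prove (3).

With probability $1-O(n^{-0.1})$, no edge meeting the first edge of the process is added by time $n^{-1.1}$.
An edge counted by $Z_1$ is isolated throughout $[n^{-1.1},t_0]$.
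This proves the first half of (2).
The events that a given pair is an isolated edge have weight $O(n^2te^{-2nt})$.
By Lemma~\ref{le:time}, one of them occurs during $[t_1,1/2]$ with probability
\[O(n^2t_1e^{-2nt_1})=O(e^\omega/\log n)=o(1).\]

A cherry counted by $Z_2$ persists throughout $[t_0,t_1]$.
Any cherry is already a cherry when the later of its two edges is added.
The expected number of cherries created during $(t_1,1/2]$ is thus
\[O\Bigl(n^3\int_{t_1}^{1/2}te^{-2nt}\,dt\Bigr)=O(n^2t_1e^{-2nt_1})=o(1).\]
So a.a.s.\ the set of cherries only shrinks during $[t_1,1/2]$.
Its expected size at $t_2$ is $O(n^3t_2^2e^{-2nt_2})=o(1)$, and (4) follows.
\end{proof}

\subsection{Nonexistence results}
For fixed $a\neq b$, each third vertex violates $a>b$ with probability $pq$, independently.
Hence $\prob_p(a>b)=r^{n-2}$.
The next count is a variant of the count of domination diamonds in~\cite{Day}.

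\begin{proposition}\label{pr:dom}
If $np\geq1$, the expected number of pairs $a>b$ in $G(n,p)$ with $b$ of valence at least $2$ is $O((np)^4r^n)$.
A.a.s., for all $t\in[t_0,1/2]$, every dominated vertex of $\Gamma_t$ has valence at most $1$.
\end{proposition}
\begin{proof}
In such a pair, either $a$ and $b$ have two common neighbors, or they are adjacent and have one.
The expectation is thus at most $n^2(n^2p^4+np^3)r^{n-4}$.
Each event depends on at most $2n$ pairs, so the family has weight $O((nt)^4e^{-nt/2})$.
Since $nt_0\to\infty$, Lemma~\ref{le:time} applies.
\end{proof}

\subsection{Counting dominated vertices}
Let $X$ be the number of dominated vertices in $G(n,p)$.
We count vertices because domination pairs come in clumps.

\begin{proposition}\label{pr:mean}
Uniformly for $t_2\leq p\leq1/2$, we have $\Expect X\sim\lambda$.
Moreover, $n^2r^n\min(x^2,1)=O(\lambda)$ and $nr^n=O(\lambda)$.
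\end{proposition}
\begin{proof}
The definition of $\varphi$ gives $\min(x^2,1)=O(\varphi)$, and clearly $\Expect X\geq nr^{n-2}$.
So only the first claim needs proof.

Let $\mu_d$ be the expected number of dominated vertices of valence $d$.
A vertex of valence $2$ is dominated exactly when its neighbors are adjacent or have a second common neighbor.
Therefore
\begin{gather*}
\mu_0=nq^{n-1},\qquad \mu_1=n(n-1)pq^{n-2},\\
\mu_2=n\binom{n-1}2p^2q^{n-3}\bigl(1-q(1-p^2)^{n-3}\bigr).
\end{gather*}
Given $a>b$, the number $B$ of common neighbors has law $\Bin(n-2,p^2/r)$ and is independent of the pair $\{a,b\}$.
So the expected number of pairs $a>b$ with $b$ of valence at least $3$ is
\[M=n(n-1)r^{n-2}\bigl(q\prob(B\geq3)+p\prob(B\geq2)\bigr).\]
We have $M-M'\leq\sum_{d\geq3}\mu_d\leq M$, where $M'$ is the expected number of triples in which distinct vertices $a,a'$ both dominate such a vertex $b$.
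Every other neighbor of $b$ is then adjacent to both $a$ and $a'$, and if $b$ is adjacent to either of them, then $a\sim a'$.
Splitting according to whether $b$ has $0$, $1$ or $2$ neighbors in $\{a,a'\}$, and using~\eqref{eq:r}, we get
\[
M'=O\bigl((n^6p^9+n^5p^8+n^4p^6)(q+p^3)^{n-6}\bigr)
=O\bigl(n^2r^np(x^2+x^4)e^{-x/2}\bigr).
\]
Thus $M'/\lambda=O(p(1+x^4)e^{-x/2})$.
This tends to $0$, since either $p\leq n^{-1/4}$ or $x\geq n^{1/2}$.

It remains to show $\mu_1+\mu_2+M\sim n^2r^{n-2}\varphi$.
Passing to subsequences, we may assume that $x\to\infty$ or that $x$ is bounded.
If $x\to\infty$, then $\varphi\to1$ and $M\sim n^2r^{n-2}$.
Also $(q/r)^n\leq e^{-x}$, so $\mu_1+\mu_2=O(n^2r^n(1+x)e^{-x})$ is negligible.

If $x$ is bounded, then $p\to0$ and $(q/r)^n\sim e^{-x}$.
After division by $n^2r^{n-2}$, the quantities $\mu_1$, $\mu_2$ and $M$ give the three terms of $\varphi$ in order, up to factors $1+o(1)$ and an additive error $O(px)$.
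This error is negligible, because $px\leq\sqrt p\,(p+x^2)$ and here $p+x^2=O(\varphi)$.
\end{proof}

\begin{proposition}\label{pr:positive}
Uniformly for $0\leq p\leq1/2$, we have $\prob(X>0)\sim1-e^{-\lambda}$.
\end{proposition}
\begin{proof}
If $p\leq t_2$, then $\lambda\geq nq^{n-1}\to\infty$, and a.a.s.\ there is an isolated vertex.

Suppose $t_2\leq p\leq2t_4$, and let $X_1$ count the vertices of valence at most $1$.
Then $\Expect X_1\sim n^2pe^{-np}$.
By Proposition~\ref{pr:dom}, $\Expect(X-X_1)=O((np)^4e^{-np})$, which is both $o(1)$ and $o(\Expect X_1)$.
In particular $\Expect X_1\sim\lambda$, and it suffices to treat $X_1$.
For fixed $j$, the probability that $j$ given vertices are pairwise non-adjacent and all have valence at most $1$ is asymptotic to $(npe^{-np})^j$.
Each edge placed among them changes this by a factor $O(1/(n^2p))$.
Hence
\begin{equation}\label{eq:moments}
\Expect\bigl(X_1(X_1-1)\cdots(X_1-j+1)\bigr)\sim\lambda^j.
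\end{equation}
Pass to a subsequence on which $\lambda$ converges in $[0,\infty]$.
The claim follows from Bonferroni's inequality if the limit is $0$, from convergence to a Poisson law if it is positive and finite, and from Chebyshev's inequality if it is infinite.

Finally, suppose $p\geq2t_4$, so that $\lambda\to0$.
Consider two relations $a>b$ and $a'>b'$ with $b\neq b'$.
A further vertex violates each with probability $pq$, and violates both with probability $0$, $p^2q$ or $p^2q^2$.
All of these are at most $pq/2$.
Therefore
\[\Expect(X(X-1))\leq n^4(1-\tfrac32pq)^{n-4}=O(n^4r^ne^{-np/4})=O(r^n/n)=o(\lambda).\]
Bonferroni's inequality gives $\prob(X>0)\sim\Expect X\sim\lambda$.
\end{proof}

\section{Star 2-connectedness}
\subsection{Sparse graphs}
Following~\cite{Day}, we treat components of $\Gamma$ separately from the other components of $\Gamma\setminus\st(a)$.
We also use spanning trees, which let us handle all component sizes together.

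\begin{proposition}\label{pr:cutsparse}
For $t_2\leq p\leq1/2$, the probability that $G(n,p)$ has an essential star-cut-vertex is $O(ne^{-1.4npq})$.
A.a.s., no $\Gamma_t$ with $t\in[t_2,1/2]$ has one.
\end{proposition}
\begin{proof}
Put $y=npq$ and $\delta=10^{-3}$.
The probability that there are two disjoint sets of at least $\delta n$ vertices with no edges between them is at most $4^nq^{\delta^2n^2}\leq e^{-1.4y}$.
This event is decreasing, so in the process we need only exclude it at time $t_2$.

Outside this event, an essential star-cut-vertex $a$ gives a component $S$ of $\Gamma\setminus\st(a)$ with $2\leq|S|\leq\delta n$.
Let $A_S$ be the event that $S$ is a component of $\Gamma$.
Let $A_{a,S}$ be the event that $S$ is a component of $\Gamma\setminus\st(a)$ but not of $\Gamma$.
For $|S|=k$, each of these depends on at most $(k+1)n$ pairs.
Let $E_k$ be the sum of their probabilities over all $a$ and all $S$ of size $k$.

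In both events $S$ has a spanning tree.
In $A_{a,S}$, some vertex $u$ is adjacent to $a$ and to a vertex of $S$.
Moreover, each remaining vertex is adjacent to $a$ or has no neighbor in $S\cup\{a\}$, which has probability $\beta=p+q^{k+1}$.
Since $q^k\leq\beta$, Cayley's formula gives
\[
E_k\leq\binom nkk^{k-2}p^{k-1}(1+n^2kp^2)\beta^{n-k-2}\leq\frac nk(enp)^{k+1}\beta^{n-k-2}.
\]
Ignoring the tree and the vertex $u$, we also have $E_k\leq(n+1)\binom nk\beta^{n-k-2}$.

Write $\beta=1-pqg$, where $g=1+q+\dots+q^{k-1}$.
Then $g\geq3/2$, so $0.98g\geq1.4+0.04g$.
Also $yg=nq(1-q^k)\geq\min(knp,n)/4$.
As $n-k-2\geq0.98n$, we obtain
\[\beta^{n-k-2}\leq e^{-0.98yg}\leq e^{-1.4y}e^{-\min(knp,n)/100}.\]
Use the first bound on $E_k$ for $k\leq1/p$ and the second for $k>1/p$.
The weight of our family is then
\[
\sum_{2\leq k\leq\delta n}(k+1)E_k\leq ne^{-1.4y}\Bigl(2\sum_{k\geq2}(enp)^{k+1}e^{-knp/100}+4n(e/\delta)^{\delta n}e^{-n/100}\Bigr).
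\]
The bracket tends to $0$, because $np\to\infty$ and $\delta\log(e/\delta)<0.008$.
This proves the first claim.
For the second, apply Lemma~\ref{le:time} and split the integral at $t_4$:
\[n\int_{t_2}^{1/2}ne^{-1.4nt(1-t)}\,dt=O(ne^{-1.4nt_2})+O(n^{-5})=O(n^{-0.05}).\qedhere\]
\end{proof}

\subsection{Dense graphs}
\begin{proposition}\label{pr:cutdense}
For $H\in G(n,p)$ with $p\leq1/2$, the probability that $\overline H$ has an essential star-cut-vertex is $O(nx^4e^{-x/2}r^n)$.
A.a.s., no $\overline{H_t}$ with $t\in[t_0,1/2]$ has one.
\end{proposition}
\begin{proof}
The complement of the star of $a$ in $\overline H$ is $\lk_H(a)$.
So if $a$ is essential, then $\lk_H(a)$ splits into two parts, each of size at least $2$, with all edges between them present in $H$.
Let $A_{a,S}$ be the event that $\lk_H(a)=S$ and that such a splitting exists.
If $|S|=d\geq4$, this event depends on at most $dn$ pairs.

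We have $k(d-k)=2d-4+(k-2)(d-k-2)$.
So the probability that $S$ has such a splitting is at most
\[
\sum_{2\leq k\leq d/2}\binom dkp^{k(d-k)}
\leq d^2p^{2d-4}\sum_{2\leq k\leq d/2}(d\,2^{2-d/2})^{k-2}=O(d^2p^{2d-4}).
\]
Since $d^3\leq3d(d-1)(d-2)(d-3)$, the binomial theorem bounds the weight of the family by a constant times
\[
n\sum_{d\geq4}\binom{n-1}dd^3p^{3d-4}q^{n-1-d}\leq3n^5p^8(q+p^3)^{n-5}=O(nx^4e^{-x/2}r^n).
\]
This proves the first claim.
The last bound is $O((np)^8e^{-np/2})$, so Lemma~\ref{le:time} proves the second.
\end{proof}

\subsection{The probability of finiteness}\label{se:probability}
\begin{proof}[Proof of Theorem~\ref{th:probability}]
Let $H\in G(n,p)$ have $X$ dominated vertices, and let $\Gamma$ be $H$ or $\overline H$.
Let $\epsilon$ be the probability that $\Gamma$ has an essential star-cut-vertex.
By Lemmas~\ref{le:gen} and~\ref{le:dual},
\[\prob(X>0)\leq\prob(\OAG\text{ is infinite})\leq\prob(X>0)+\epsilon.\]
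If $p\leq t_2$, the left side tends to $1$ and $\lambda\to\infty$.
If $p\geq t_2$, then $\epsilon=o(1)$ by Propositions~\ref{pr:cutsparse} and~\ref{pr:cutdense}.
By~\eqref{eq:r} and the two lower bounds on $\lambda$ in Proposition~\ref{pr:mean}, the ratio $\epsilon/\lambda$ is $O(e^{-0.2npq})$ for $\Gamma=H$ and $O(1/n)$ for $\Gamma=\overline H$.
Thus $\epsilon=o(1-e^{-\lambda})$, and Proposition~\ref{pr:positive} finishes the proof.
\end{proof}

\section{Symmetries}
Wright~\cite{Wright} proved that a single random graph above the connectivity threshold is a.a.s.\ asymmetric.
We need this at all times at once.

\begin{proposition}\label{pr:asym}
A.a.s., $\Aut(\Gamma_t)$ is trivial for all $t\in[t_3,1/2]$.
\end{proposition}
\begin{proof}
There are at most $n^k$ permutations $\pi$ of $V$ that move exactly $k\geq2$ vertices.
Among the pairs meeting the support of $\pi$, at most $k/2$ are fixed.
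So $\pi$ moves at least $k(n-1-k/2)$ pairs, and at most $kn$.
It is a symmetry exactly when each of its orbits on pairs consists entirely of edges or entirely of non-edges.
Since $p^\ell+q^\ell\leq(p^2+q^2)^{\ell/2}$ for $\ell\geq2$, we get
\begin{equation}\label{eq:perm}
\prob_p(\pi\in\Aut(\Gamma))\leq\exp\bigl(-pqk(n-1-k/2)\bigr).
\end{equation}
We apply Lemma~\ref{le:time} to each $\pi$, in three cases.

On $[t_4,1/2]$, the bound~\eqref{eq:perm} is at most $n^{-4k}$.
The total contribution is at most $\sum_{k\geq2}n^k(1+n^2)n^{-4k}=o(1)$.

On $[t_3,t_4]$ with $k\leq n/\log n$, the bound is at most $e^{-k(np-6)}$.
The total contribution is at most $3\sum_{k\geq2}(ne^{6-nt_3})^k=o(1)$.

There remains $[t_3,t_4]$ with $k>n/\log n$.
The expected number of vertices of valence less than $10$ in $\Gamma_{t_3}$ is $O(\log^9n)$, so a.a.s.\ there are at most $\sqrt n$ of them.
Then every such $\pi$ moves at least $5(k-\sqrt n)-k/2\geq3k$ edges of every $\Gamma_t$ with $t\geq t_3$.
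Let $Y$ be the number of edges moved by $\pi$.
Taking the product over the orbits $O$ of pairs with $|O|\geq2$, we have in $G(n,p)$
\[\Expect\bigl(p^{-Y/2}\,\mathbf 1_{\pi\in\Aut(\Gamma)}\bigr)=\prod_O(p^{|O|/2}+q^{|O|})\leq1.\]
So the event that $\pi$ is a symmetry and $Y\geq3k$ has probability at most $p^{3k/2}$.
The total contribution is at most $(1+n^2)\sum_{k>n/\log n}(nt_4^{3/2})^k=o(1)$.
\end{proof}

\section{Outer automorphism groups}
\subsection{Groups generated at leaves}
The next two propositions are deterministic.

\begin{proposition}\label{pr:sparsegroup}
Suppose $\Gamma$ has no isolated vertex, isolated edge, cherry or essential star-cut-vertex.
Suppose also that every dominated vertex is a leaf, that no neighbor of a leaf lies on a triangle, and that all valences are less than $n/2-1$.
Then~\eqref{eq:sparse} holds.
\end{proposition}
\begin{proof}
Let $V_0$ be the set of non-leaves.
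Distinct leaves have distinct neighbors in $V_0$, so $|V_0|\geq n/2$.
A leaf $v$ with neighbor $u$ is dominated exactly by $u$ and the vertices of $\Lambda_v=\lk(u)\setminus\{v\}$.
All of these lie in $V_0$, and $\Lambda_v$ generates a free group of rank $d(v)-1$.

For each leaf $v$, choose $k\in\Z$ and $g,h\in\langle\Lambda_v\rangle$.
Send $v$ to $g^{-1}vhu^k$, and fix $V_0$.
This defines a homomorphism from the product in~\eqref{eq:sparse} onto the subgroup of $\Aut(A_\Gamma)$ generated by transvections.
It is injective, because $\langle\st(u)\rangle=(\langle v\rangle*\langle\Lambda_v\rangle)\times\langle u\rangle$.

If conjugation by $\gamma$ lies in the image, then $\gamma$ centralizes $V_0$.
The centralizer of a vertex is generated by its star~\cite{Servatius}, so $\gamma$ lies in the subgroup generated by $\bigcap_{a\in V_0}\st(a)$.
This intersection is empty by the valence bound.
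Thus $T_\Gamma$ is isomorphic to the product.
It is torsion-free, so it meets $W_\Gamma$ trivially, and Lemma~\ref{le:gen} completes the proof.
\end{proof}

\begin{proposition}\label{pr:densegroup}
Suppose $\Gamma$ has no essential star-cut-vertex.
Suppose $H=\overline\Gamma$ has no isolated edge or cherry, and that every dominated vertex of $H$ has valence at most $1$.
Then~\eqref{eq:dense} holds, with $R\geq0$.
The group $\Z^R$ acts faithfully on the abelianization of $A_{\Gamma'}$, and $(g-1)(h-1)=0$ there for all $g,h\in\Z^R$.
\end{proposition}
\begin{proof}
We have $A_\Gamma=A_{\Gamma'}\times\Z^z$, and $A_{\Gamma'}$ has trivial center.
So $\Z^z$ is characteristic, and as in~\cite{CV},
\[\OAG\cong\Hom(A_{\Gamma'},\Z^z)\rtimes\bigl(\Out(A_{\Gamma'})\times\GL(z,\Z)\bigr).\]
The graph $\Gamma'$ has no essential star-cut-vertex either.
By Lemma~\ref{le:dual}, $a>b$ in $\Gamma'$ exactly when $a$ is a leaf of $H$, with $H$-neighbor $u$ say, and $b\in\st_H(u)\setminus\{a\}$.
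There are $R$ such pairs, and in none of them is $b$ a leaf of $H$.

The vertex $a$ commutes with every vertex except $u$.
Hence $b\mapsto ab$ and $b\mapsto ba$ coincide if $b\neq u$, and differ by an inner automorphism if $b=u$.
So $T_{\Gamma'}$ is generated by the $R$ transvections $b\mapsto ba$.
These commute, since the leaves of $H$ commute with each other and are fixed by all of them.
On the abelianization they are distinct elementary matrices, adding leaves to non-leaves.
This shows that $T_{\Gamma'}\cong\Z^R$ and proves the last sentence of the statement.
Lemma~\ref{le:gen} gives $\Out(A_{\Gamma'})\cong\Z^R\rtimes W_{\Gamma'}$.
\end{proof}

\subsection{Largeness}
A \emph{separating intersection of links} (\emph{SIL}) is a pair of distinct non-adjacent vertices $a,b$ such that some component of $\Gamma\setminus(\lk(a)\cap\lk(b))$ contains neither of them.
We use two cases of~\cite[Theorem~6]{GS}.

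\begin{theorem}[Guirardel--Sale]\label{th:GS}
The group $\OAG$ is large if $\Gamma$ has an equivalence class of size two, or if $\Gamma$ has a SIL and every equivalence class spans a complete graph.
\end{theorem}

We also need a standard restriction argument.

\begin{lemma}\label{le:component}
If $C$ is a component of $\Gamma$ with at least two vertices and $\Out(A_C)$ is large, then $\OAG$ is large.
\end{lemma}
\begin{proof}
Transvections and partial conjugations generate a finite-index subgroup $\Out^*$.
Each of them sends $A_C$ to a conjugate of itself, because only vertices of $C$ dominate vertices of $C$, and $C$ is a component of $\Gamma\setminus\st(a)$ for $a\notin C$.
A nontrivial free factor is its own normalizer, so restriction defines a homomorphism $\Out^*(A_\Gamma)\to\Out^*(A_C)$.
It is onto, since every generator for $C$ extends to a generator for $\Gamma$.
\end{proof}

\subsection{The seven phases}\label{se:phases}
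\begin{proof}[Proof of Theorems~\ref{th:phases} and~\ref{th:structure}]
Assume that the a.a.s.\ conclusions of Propositions~\ref{pr:low}, \ref{pr:dom} and~\ref{pr:asym} hold for both $\Gamma_t$ and $H_t$, and that those of Propositions~\ref{pr:cutsparse} and~\ref{pr:cutdense} hold.
The rest is deterministic.
Numbers (1)--(4) refer to Proposition~\ref{pr:low}.
Throughout, $t\leq1/2$, and $K_t$ denotes either $\Gamma_t$ or $H_t$.

We first record two consequences.
By (1) and (3), if $t\geq t_0$ and $K_t$ has a vertex of valence at most $1$, then $t<t_4$ and $K_t$ has a leaf.
Next, an isolated edge is always an equivalence class of size two.
For $t\geq t_0$, so are the two leaves of a cherry.
Indeed, any other vertex equivalent to them is dominated, hence is a third leaf with the same neighbor, and this contradicts (1).
By Lemma~\ref{le:dual} and Theorem~\ref{th:GS}, in either situation the groups for both $K_t$ and $\overline{K_t}$ are large.

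\emph{The order of the hitting times.}
By (1), all valences of $\Gamma_{1/2}$ lie in $[2,n-3]$, so $\sigma<\rho$.
Now let $t$ decrease in $H_t$, which corresponds to increasing $m$.
At $t_3$ there is a leaf but no isolated vertex, so $\rho<\zeta_1$.
Down to $t_1$ there is no isolated edge, so isolated vertices appear one at a time.
At $t_2$ there are at least three of them, and no cherry has yet appeared.
Cherries appear by time $t_1$.
Thus $\zeta_1<\zeta_2<\zeta_3<\chi<N$.

\emph{The range $\sigma\leq m<\rho$.}
Here $\Gamma(m)$ is $\Gamma_t$ or $\overline{H_t}$, where the corresponding $K_t$ has all valences at least $2$.
By (3), $t>t_3$.
So $\Gamma(m)$ has no dominated vertex, no essential star-cut-vertex and no nontrivial symmetry.
Lemma~\ref{le:gen} gives $G_m\cong(\Z/2)^n$.

\emph{The range $0<m<\sigma$.}
Write $\Gamma(m)=\Gamma_t$.
If $t\leq t_0$, there is an isolated edge by (2), and $G_m$ is large.
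So assume that $t>t_0$ and that there is no isolated edge or cherry.
Take a leaf $v$, with neighbor $u$ and component $C$.
Two distinct equivalent vertices of $C$ would be leaves, forming an isolated edge or a cherry.
So all equivalence classes of $C$ are singletons.

We claim that $C$ has a SIL.
If $u$ has valence at least $3$, choose distinct $a,b\in\lk(u)\setminus\{v\}$.
They are non-adjacent by (1), and deleting $\lk(a)\cap\lk(b)$ leaves $\{v\}$ as a component.
Otherwise $\lk(u)=\{v,u'\}$ for some $u'$.
As $u$ and $v$ are small, (1) shows that $u'$ has valence at least $3$.
Choose distinct $a,b\in\lk(u')\setminus\{u\}$.
They are non-adjacent by (1), and deleting $\lk(a)\cap\lk(b)$ leaves $\{u,v\}$ as a component.
This proves the claim, so $G_m$ is large by Theorem~\ref{th:GS} and Lemma~\ref{le:component}.

If also $m\geq\kappa$, then $t_2<t<t_4$ by (1) and (3).
The hypotheses of Proposition~\ref{pr:sparsegroup} then follow from (1), (2), (4) and Propositions~\ref{pr:dom} and~\ref{pr:cutsparse}.
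This proves~\eqref{eq:sparse}.

\emph{The range $\chi\leq m<N$.}
Here $\Gamma(m)=\overline{H_t}$ with $t<t_*$, where $t_*$ is given by (4) for $H_t$.
By (2) and (4), $H_t$ has an isolated edge if $t\leq t_0$, and a cherry otherwise.
So $G_m$ is large.

\emph{The range $\rho\leq m<\chi$.}
Here $\Gamma(m)=\overline{H_t}$ with $t\geq t_*>t_1$.
The graph $H_t$ has a leaf, but no isolated edge or cherry.
Propositions~\ref{pr:dom}, \ref{pr:cutdense} and~\ref{pr:densegroup} give~\eqref{eq:dense} with $R\geq1$.
In particular $G_m$ virtually maps onto $\Z$.
We finish by considering the number $z$ of central vertices.

If $z=0$, then $G_m$ is virtually $\Z^R$.
If $z=1$, then $G_m$ is virtually $\Z^{n-1}\rtimes\Z^R$, where the action is nontrivial and satisfies $(g-1)(h-1)=0$.
This group is torsion-free and nilpotent of class exactly $2$, so it is not virtually abelian.
If $z=2$, then $G_m$ maps onto $\GL(2,\Z)$ and is large.

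If $z\geq3$, then $G_m$ contains $\SL(3,\Z)$, and it maps onto $\GL(z,\Z)$ with virtually solvable kernel.
The group $F_2$ has no nontrivial virtually solvable normal subgroup.
So a surjection from a finite-index subgroup of $G_m$ to $F_2$ would factor through a finite-index subgroup of $\GL(z,\Z)$.
Such a subgroup has property~(T), and hence finite abelianization.
Therefore $G_m$ is not large.
\end{proof}

\end{document}
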